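\documentclass[aps,prl,twocolumn]{revtex4}

\usepackage{amsmath,amssymb}

\def\eV{\hbox{eV}}
\def\GeV{\hbox{GeV}}
\def\TeV{\hbox{TeV}}
\def\Tr{\mathrm{Tr}\,}
\def\vev#1{\langle #1\rangle}
\def\Hb{\overline{H}}
\def\Tb{\overline{\Theta}}
\def\eps{\epsilon}

\begin{document}

\title{Doublet-Triplet Splitting, Fermion Masses and Proton Stability\\
from One Non-anomalous $U(1)_F$ in SUSY $SU(5)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a supersymmetric $SU(5)$ model in which one non-anomalous gauged $U(1)_F$ generates the fermion mass hierarchy, suppresses proton decay and keeps exactly one pair of Higgs doublets light. Every operator allowed by the gauge symmetry is included. Earlier non-anomalous $SU(5)\times U(1)_F$ models obtain light doublets by fine-tuning, while earlier all-order missing partner models use an anomalous $U(1)$. Our $U(1)_F$ is broken by two flavons of charges $-24$ and $+23$. All anomalies, including the cubic one, cancel exactly with three right-handed neutrinos and no spectator fields. Given the Yukawa textures, anomaly cancellation puts the $\mu$ term at order 35 in the flavons, near the TeV scale. Dimension 5 proton decay is suppressed by a scale of about $10^{19}$~GeV, which is also the value favored by gauge coupling unification. Neutrinos are Dirac particles.
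\end{abstract}

\maketitle

\section{Introduction}

A supersymmetric grand unified theory has to account for the hierarchy of the Yukawa couplings, the long life of the proton and the lightness of the Higgs doublets. The Froggatt-Nielsen (FN) mechanism~\cite{FN} addresses the first of these. An operator ${\cal O}$ charged under a family symmetry $U(1)_F$ enters the superpotential only when multiplied by flavon fields,
\begin{equation}
W\supset\left(\frac{\phi}{\Lambda}\right)^{i}\left(\frac{\chi}{\Lambda}\right)^{j}{\cal O}\;,\qquad i,j\ge0\;,
\end{equation}
where $\Lambda$ is the cutoff. If $U(1)_F$ is an ordinary gauge symmetry, its anomalies must cancel.

Chen, Jones, Rajaraman and Yu~\cite{CJRY} found an anomaly-free $SU(5)\times U(1)_F$ model with realistic textures and negligible dimension 5 proton decay. It has three right-handed neutrinos and two conjugate pairs of flavons. They left the Higgs sector open. As they note, two fine-tunings can make the doublets light, but two pairs then survive and spoil gauge coupling unification. The anomaly-free models of Tavartkiladze~\cite{Tav} have a single pair, but the doublet-triplet splitting is again tuned or left aside.

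The missing partner mechanism~\cite{MP} avoids the tuning. Hisano, Moroi, Tobe and Yanagida~\cite{HMTY,Hisano} showed that a doubled version of it reconciles unification with proton stability, though their global symmetry permits large doublet masses that must be omitted by hand. Berezhiani and Tavartkiladze~\cite{BT} forbade these masses to all orders with a $U(1)$ that also acts on flavor, and a related model was studied in detail in Ref.~\cite{AFM}. These $U(1)$ symmetries are {\it anomalous}. When gauged, they need the Green-Schwarz mechanism~\cite{GS} and a Fayet-Iliopoulos term, and in Ref.~\cite{BT} the cubic and gravitational anomalies are left to unspecified hidden fields.

The two lines of work are hard to combine. The protection in Ref.~\cite{BT} rests on holomorphy and on the absence of a flavon of opposite charge. Without a Fayet-Iliopoulos term, D-flatness requires flavons of both signs, and a conjugate pair would give the doublets a large mass. Moreover, the doublets cannot be protected by an anomaly-free symmetry that stays unbroken below the GUT scale~\cite{nogo,HIS}. The alternative pursued in Ref.~\cite{HIS} enlarges the group to $SU(5)\times SU(5)$.

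Here we show that a non-anomalous $U(1)_F$ is nevertheless sufficient. We use two flavons whose charges have opposite signs and are large and coprime, a device known from axion models~\cite{BS}. The Higgs multiplets, and the triangular form of their mass matrix, are those of Refs.~\cite{HMTY,BT}. What is new is an exact solution of {\it all} the anomaly conditions for this Higgs sector together with FN textures. It needs no further symmetry and no singlets beyond the two flavons and three right-handed neutrinos. To our knowledge it is the first $SU(5)\times U(1)$ model that is anomaly-free and has all-order doublet-triplet splitting.

Compared with Ref.~\cite{CJRY}, both tunings are removed, the light Higgs sector is that of the MSSM, a $\mu$ term is generated, and proton stability no longer conflicts with unification. The anomaly cancellation and the selection rules below are exact. The numerical values are estimates with order one coefficients, as usual in FN models.

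\section{The Model}

The matter fields are $T_i({\bf10})$, $F_i({\bf\overline5})$ and $N_i({\bf1})$, with $i=1,2,3$. The Higgs fields are $H,H'({\bf5})$, $\Hb,\Hb'({\bf\overline5})$, $\Theta_{1,2}({\bf50})$, $\Tb_{1,2}({\bf\overline{50}})$ and a $U(1)_F$-neutral $\Sigma({\bf75})$. As usual~\cite{MP}, the superpotential of $\Sigma$ breaks $SU(5)$ to the Standard Model group. The flavons $\phi$ and $\chi$ have charges $-u$ and $u-1$, so that $\phi\chi$ has charge $-1$.

In units $\Lambda=1$, we require the couplings
\begin{eqnarray}\label{WH}
W&\supset&\phi^{p}H\Sigma\Tb_1+\chi\,\Theta_1\Tb_1+\Theta_1\Sigma\Hb'\nonumber\\
&&+\;H'\Sigma\Tb_2+\phi\,\Theta_2\Tb_2+\Theta_2\Sigma\Hb
\end{eqnarray}
to be allowed, for some integer $p$. The sums of the charges of the four $\bf50$-dimensional and the four $\bf5$-dimensional Higgs fields are then
\begin{equation}\label{sums}
S_{50}=1\;,\qquad S_5=pu-1\;.
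\end{equation}
Let $S_T$, $S_F$ and $S_N$ be the corresponding sums for the matter fields. The Dynkin indices of ${\bf5}$, ${\bf10}$ and ${\bf50}$ are in the ratio $1:3:35$. The $[SU(5)]^2U(1)_F$ and gravitational anomalies therefore vanish when
\begin{eqnarray}
3S_T+S_F+S_5+35S_{50}&=&0\;,\label{ano1}\\
10S_T+5S_F+S_N+5S_5+50S_{50}-1&=&0\;,\label{ano2}
\end{eqnarray}
that is, when
\begin{equation}\label{lin}
S_F=-3S_T-pu-34\;,\qquad S_N=5S_T+126\;.
\end{equation}
The $[SU(5)]^3$ anomaly cancels as in the minimal model.

To solve the cubic condition we write the $U(1)_F$ charge as
\begin{equation}
Q=q+tX\;,
\end{equation}
with integer $q$. Here $X$ equals $1,-3,5$ on $T_i,F_i,N_i$. It equals $-2$ on $H,H',\Theta_{1,2}$ and $+2$ on the barred Higgs fields, and it vanishes on $\Sigma,\phi,\chi$. The charge $X$ is itself anomaly-free, so Eqs.~(\ref{sums})--(\ref{lin}) do not depend on $t$, and
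\begin{equation}\label{cubic}
\Tr Q^3=\Tr q^3+3t\,\Tr Xq^2+3t^2\,\Tr X^2q\;.
\end{equation}
Using Eqs.~(\ref{sums}) and (\ref{lin}), the last trace is
\begin{eqnarray}
\Tr X^2q&=&10S_T+45S_F+25S_N+20S_5+200S_{50}\nonumber\\
&=&25\,(72-pu)\;.
\end{eqnarray}
Thus for $pu=72$ the cubic anomaly is {\it linear} in $t$. Every solution of Eq.~(\ref{lin}) with $\Tr Xq^2\neq0$ then extends to a fully anomaly-free rational assignment, with
\begin{equation}\label{tsol}
t=-\frac{\Tr q^3}{3\,\Tr Xq^2}\;.
\end{equation}
Reductions of the cubic condition to a linear one were used for other spectra in Refs.~\cite{CJRY,AGT}. From now on we take $p=3$ and $u=24$.

It is convenient to label each field by a pair of integers $(a,b)$ with $q=24a-23b$. Let ${\cal O}$ be a product of fields with $X=0$ whose pairs add up to $(A,B)$. Since 23 and 24 are coprime, the only superpotential terms built on it are
\begin{equation}\label{rule}
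{\cal O}\,\phi^{A}\chi^{B}I^{\,n}\,\Sigma^k\;,\qquad I\equiv\phi^{23}\chi^{24}\;,
\end{equation}
where $k\geq0$ and $n$ is an integer with $A+23n\ge0$ and $B+24n\ge0$. In particular,
\begin{equation}\label{rule2}
\begin{array}{lcl}
A<0\ \hbox{ or }\ B<0&\Rightarrow&n\ge1\;,\\
A<23\ \hbox{ or }\ B<24&\Rightarrow&n\ge0\;.
\end{array}
\end{equation}
We assume that all these terms are present, with generic coefficients. Operators with $X\neq0$ are discussed once $t$ is known.

D-flatness requires $24|\phi|^2=23|\chi|^2$. We neglect the resulting 2\% difference and write
\begin{equation}
|\vev\phi|\simeq|\vev\chi|=\eps\Lambda\;,\qquad\vev\Sigma=\sigma\Lambda\;.
\end{equation}
The flat direction is lifted by $W=\kappa I$. As in Ref.~\cite{Cleaver}, a negative soft mass squared $-m^2$ along it gives
\begin{equation}
V\simeq-2m^2\Lambda^2\eps^2+(23^2+24^2)\,|\kappa|^2\Lambda^4\eps^{92}\;,
\end{equation}
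whose minimum is at $\eps^{45}\simeq m/(159|\kappa|\Lambda)$. For $\Lambda=10^{17}\,\GeV$, $|\kappa|=1$ and $m=1$--$100\,\TeV$, this is $\eps=0.44$--$0.48$. The composite $\phi\chi$ thus plays the part of the usual FN flavon, and $\eps^2\simeq0.2$ is of the size of the Cabibbo angle.

For estimates we use
\begin{equation}\label{bench}
\eps=0.40\;,\quad\sigma=0.2\;,\quad\Lambda=10^{17}\,\GeV\;,\quad m=10\,\TeV\;.
\end{equation}
This slightly smaller $\eps$ is an input. It is the minimum if the scale suppressing the operator $I$ is $0.87\Lambda$ (that is, $|\kappa|\simeq500$). It could also arise from the running of the soft mass caused by the $\bf50$s~\cite{AFM}.

\section{Fermion Masses and Mixings}

Let $n_u$, $n_d$ and $n_\nu$ be the charges of $T_iT_iH$, $T_iF_i\Hb$ and $F_iN_iH$, each summed over $i$, and let $q'$ be the charge of $H'\Hb'$. Since $S_5=71$, the operator $H\Hb$ has charge $71-q'$. Eq.~(\ref{lin}) becomes
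\begin{equation}\label{sumrule}
n_u+n_d+3q'=107\;,\qquad n_\nu=n_u+20\;.
\end{equation}

We give $T_i$ the familiar charges $q=3,2,0$ and set $q_H=0$. For the third row of the down-type Yukawa matrix we take the flavon factors $\phi\chi$, $\phi$ and $\chi$. Then $n_u=10$ and $n_d=7$, so Eq.~(\ref{sumrule}) fixes $q'=30$ and $n_\nu=30$. Together with Eq.~(\ref{WH}), this determines every $q$ except those of two right-handed neutrinos. We choose these to suit the neutrino masses and proton stability. The result is shown in Table~\ref{charges}.

\begin{table}[t]
\begin{tabular}{|c|c|r|r||c|c|r|r|}
\hline
Field&$(a,b)$&$q$&$X$&Field&$(a,b)$&$q$&$X$\\\hline
$T_1$&$(3,3)$&$3$&$1$&$H$&$(0,0)$&$0$&$-2$\\
$T_2$&$(2,2)$&$2$&$1$&$H'$&$(4,7)$&$-65$&$-2$\\
$T_3$&$(0,0)$&$0$&$1$&$\Theta_1$&$(-3,1)$&$-95$&$-2$\\
$F_1$&$(6,8)$&$-40$&$-3$&$\Theta_2$&$(5,7)$&$-41$&$-2$\\
$F_2$&$(6,7)$&$-17$&$-3$&$\Hb$&$(-5,-7)$&$41$&$2$\\
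$F_3$&$(5,8)$&$-64$&$-3$&$\Hb'$&$(3,-1)$&$95$&$2$\\
$N_1$&$(23,4)$&$460$&$5$&$\Tb_1$&$(3,0)$&$72$&$2$\\
$N_2$&$(6,15)$&$-201$&$5$&$\Tb_2$&$(-4,-7)$&$65$&$2$\\
$N_3$&$(7,12)$&$-108$&$5$&$\Sigma$&$(0,0)$&$0$&$0$\\
$\phi$&$(-1,0)$&$-24$&$0$&$\chi$&$(0,-1)$&$23$&$0$\\
\hline
\end{tabular}
\caption{The $U(1)_F$ charges are $Q=q+tX$, with $q=24a-23b$ and $t=-37630/1737$.}
\label{charges}
\end{table}

\begin{table}[t]
\begin{tabular}{|c|r|r|r|r|r|}
\hline
&Eq.~(\ref{ano1})&$\Tr q$&$\Tr X^2q$&$\Tr Xq^2$&$\Tr q^3$\\\hline
$T_i$&$15$&$50$&$50$&$130$&$350$\\
$F_i$&$-121$&$-605$&$-5445$&$-89775$&$-1655285$\\
$N_i$&$0$&$151$&$3775$&$1318325$&$87955687$\\
$H$s&$71$&$355$&$1420$&$64810$&$3258355$\\
$\Theta$s&$35$&$50$&$200$&$-129700$&$-13921150$\\
$\phi,\chi$&$0$&$-1$&$0$&$0$&$-1657$\\\hline
Sum&$0$&$0$&$0$&$1163790$&$75636300$\\
\hline
\end{tabular}
\caption{Contributions to the anomalies. The rows $H$s and $\Theta$s include the barred fields.}
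\label{anomalies}
\end{table}

The anomalies are evaluated in Table~\ref{anomalies}. The linear ones vanish, and by Eq.~(\ref{tsol}) so does the cubic one for
\begin{equation}
t=-\frac{75636300}{3\times1163790}=-\frac{37630}{1737}\;.
\end{equation}
The flavon charges are integers, so they can neutralize an operator only if its $X$ is a multiple of $1737$. Since $X=5(B-L)-4Y$, where $Y$ is the hypercharge, $B-L$ is exactly conserved modulo $1737$. This forbids the R-parity violating operators $TFF$, $FH$, $TTT\Hb$, $NH\Hb$ and $NNN$, with any number of flavon insertions. It also forbids all Majorana neutrino masses. Only operators with $X=0$ need be considered.

We show in the next section that the light doublets lie in $H$ and $\Hb$. Eq.~(\ref{rule}) then gives
\begin{equation}
Y_u\sim\begin{pmatrix}\eps^{12}&\eps^{10}&\eps^6\\\eps^{10}&\eps^8&\eps^4\\\eps^6&\eps^4&1\end{pmatrix},\quad
Y_d\sim Y_e^T\sim\begin{pmatrix}\eps^8&\eps^7&\eps^7\\\eps^6&\eps^5&\eps^5\\\eps^2&\eps&\eps\end{pmatrix}.
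\end{equation}
The up-type texture is that of Ref.~\cite{CJRY} with $\lambda=\eps^2$, and $y_b/y_t\sim\eps$ corresponds to $\tan\beta\sim30$. An insertion of $\Sigma$ contributes to $Y_d$ and $Y_e^T$ in the ratio $1:-3$~\cite{AFM}. It lifts the relation $Y_d=Y_e^T$ without changing the powers of $\eps$.

In the neutrino sector the pairs of $F_iN_jH$ are
\begin{equation}
\begin{pmatrix}(29,12)&(12,23)&(13,20)\\(29,11)&(12,22)&(13,19)\\(28,12)&(11,23)&(12,20)\end{pmatrix}.
\end{equation}
Each has $A<23$ or $B<24$, so the leading terms have $n=0$ and
\begin{equation}
Y_\nu\sim\eps^{32}\begin{pmatrix}\eps^9&\eps^3&\eps\\\eps^8&\eps^2&1\\\eps^8&\eps^2&1\end{pmatrix}.
\end{equation}
The neutrinos are Dirac particles with normal ordering and $m_1\sim10^{-5}\,\eV$. Small Dirac masses have been obtained from family $U(1)$ symmetries before~\cite{Dirac}. K\"ahler terms $F_iN_jH$ and $F_iN_j\Hb^\dagger$ add contributions suppressed by $m/\Lambda\sim\eps^{33}$. They carry at least $15$, $11$ and $7$ flavons or conjugate flavons for $j=1,2,3$, and so are negligible.

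Table~\ref{data} compares these textures with the data. With unit coefficients, every entry agrees to within a factor of about six.

\begin{table}[t]
\begin{tabular}{|c|c|c|c|}
\hline
Quantity&Order&$\eps=0.40$&Data\\\hline
$y_u/y_t$&$\eps^{12}$&$1.7\times10^{-5}$&$5\times10^{-6}$\\
$y_c/y_t$&$\eps^{8}$&$6.6\times10^{-4}$&$3\times10^{-3}$\\
$y_d/y_b$, $y_e/y_\tau$&$\eps^{7}$&$1.6\times10^{-3}$&$(7,\,3)\times10^{-4}$\\
$y_s/y_b$, $y_\mu/y_\tau$&$\eps^{4}$&$0.026$&$0.014$, $0.06$\\
$|V_{us}|$&$\eps^2$&$0.16$&$0.22$\\
$|V_{cb}|$&$\eps^4$&$0.026$&$0.04$\\
$|V_{ub}|$&$\eps^6$&$0.004$&$0.003$\\
$\tan\theta_{23}$&$1$&$1$&$1$\\
$\tan\theta_{12}$, $\tan\theta_{13}$&$\eps$&$0.4$&$0.67$, $0.15$\\
$m_3$&$\eps^{32}v$&$0.03\,\eV$&$0.05\,\eV$\\
$m_2$&$\eps^{34}v$&$0.005\,\eV$&$0.009\,\eV$\\
\hline
\end{tabular}
\caption{Estimates and approximate observed values, with $v=174\,\GeV$. Charged fermion data are at the GUT scale~\cite{AM}.}
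\label{data}
\end{table}

\section{Higgs Masses and Unification}

Neither the $\bf50$ nor the $\bf75$ contains a doublet $({\bf1},{\bf2},\pm\frac12)$. The complete doublet mass matrix therefore has rows $(H,H')$ and columns $(\Hb,\Hb')$. The operators $H\Hb$, $H\Hb'$ and $H'\Hb$ have the pairs $(-5,-7)$, $(3,-1)$ and $(-1,0)$. By Eq.~(\ref{rule2}), each needs a factor of $I$, whatever the number of $\Sigma$ insertions. To all orders, the leading terms are
\begin{equation}\label{MD}
M_D\sim\begin{pmatrix}\phi^{18}\chi^{17}&\phi^{26}\chi^{23}\\\phi^{22}\chi^{24}&\phi^7\chi^6\end{pmatrix}.
\end{equation}
Exactly one pair of doublets is light. The two masses are
\begin{equation}\label{mu}
\mu\sim\eps^{35}\Lambda\simeq1\,\TeV\;,\qquad m'\sim\eps^{13}\Lambda\simeq7\times10^{11}\,\GeV\;.
\end{equation}
The exponents are consequences of $q'=30$, and hence of anomaly cancellation.

The value of $\mu$ is sensitive to $\eps$: a 10\% change moves it by a factor of about 30, and $\eps=0.46$ gives $160\,\TeV$. The ratio $\mu/m_3\sim\eps^3\Lambda/v$ is much less sensitive, and the observed $m_3$ gives $\mu\sim2\,\TeV$.

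The K\"ahler potential does not undo the splitting. Normalizing the kinetic terms changes the masses only by factors of order one. Supersymmetry breaking~\cite{GM} adds at most $m\eps^{12}$ to the $H\Hb$ entry and at most $m$ to the off-diagonal entries. The latter shift $\mu$ by no more than $m^2/m'$, and mix $H'$ and $\Hb'$ into the light doublets by no more than $m/m'\sim10^{-8}$. This admixture is harmless, because by Eq.~(\ref{rule}) each Yukawa coupling of $H'$ or $\Hb'$ is smaller than the corresponding one of $H$ or $\Hb$.

For the color triplets we use the rescaled fields $\hat\Phi=\phi^a\chi^b\,\Phi$. In terms of these, Eq.~(\ref{rule}) contains the flavons only through $I$. With rows $(H,\Theta_1,H',\Theta_2)$ and columns $(\Tb_1,\Hb',\Tb_2,\Hb)$, the rescaled mass matrix is
\begin{equation}\label{MT}
\hat M_T\sim\begin{pmatrix}\sigma&I&\sigma I&I\\1&\sigma&I&\sigma I\\\sigma&1&\sigma&I\\1&\sigma&1&\sigma\end{pmatrix}.
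\end{equation}
Each entry above the diagonal has $A<0$ or $B<0$, while the others have $0\le A,B\le8$. A factor of $\sigma$ appears wherever a $\bf5$ meets a $\bf50$. Since $I\sim\eps^{47}\simeq2\times10^{-19}$, the matrix is triangular to high accuracy. Undoing the rescaling gives
\begin{equation}
\det M_T\sim\sigma^4\eps^3\Lambda^4\;,
\end{equation}
and all four triplet pairs are superheavy. The lightest has mass $\sigma^2\eps^2\Lambda\simeq6\times10^{14}\,\GeV$. The other components of the two $\bf50$ pairs have masses $M_{1,2}\sim\eps\Lambda$.

We now check unification. In the combination $3b_2-2b_3-b_1$ of beta function coefficients, a doublet pair contributes $12/5$, a triplet pair $-12/5$ and a complete multiplet zero. A $\bf50$ pair without its triplets therefore counts as a doublet pair. The one-loop relation of Ref.~\cite{Hisano} becomes
\begin{eqnarray}\label{unif}
&&2\pi\,(3\alpha_2^{-1}-2\alpha_3^{-1}-\alpha_1^{-1})(m_Z)\nonumber\\
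&&\quad=\frac{12}{5}\ln\frac{M_{\rm eff}}{1.7\times10^4\,m_Z}-2\ln\frac{m_{\rm SUSY}}{m_Z}\;,
\end{eqnarray}
where the factor $1.7\times10^4$ comes from the mass splittings in the $\bf75$~\cite{HY}, and
\begin{equation}\label{Meff}
M_{\rm eff}=\frac{\det M_T}{m'M_1M_2}\sim\frac{\sigma^4\Lambda}{\eps^{12}}\simeq10^{19}\,\GeV\;.
\end{equation}
The two-loop analysis of Ref.~\cite{Hisano}, for a weak-scale spectrum and $\alpha_3(m_Z)=0.116\pm0.005$, requires $M_{\rm eff}$ to lie between $1.9\times10^{17}$ and $1.3\times10^{20}\,\GeV$. The required value grows as $m_{\rm SUSY}^{5/6}$, where this effective threshold is set mainly by the higgsino mass. Our value is consistent with this range. It is not a precision test, since higher-dimensional operators containing $\Sigma$ also shift Eq.~(\ref{unif}).

The large representations make the unified coupling grow quickly. Let the heavy gauge bosons and the $({\bf8},{\bf3})$ in $\Sigma$ have mass $M_G=1.5\times10^{16}\,\GeV$. Adding the $\bf50$s to the running of $\alpha_2$ in Ref.~\cite{Hisano} gives
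\begin{eqnarray}
&&2\pi\left[\alpha_2^{-1}(m_Z)-\alpha_5^{-1}(\Lambda)\right]=\ln\frac{\Lambda}{m_Z}-\frac{25}{6}\ln\frac{m}{m_Z}\nonumber\\
&&\quad+\ln\frac{\Lambda}{m'}+16\ln\frac{\Lambda}{M_G}+6\ln\frac52+70\ln\frac1\eps\;.
\end{eqnarray}
With $\alpha_2^{-1}(m_Z)=29.6$ we find $\alpha_5^{-1}(\Lambda)\simeq9$. The full one-loop coefficient is $88$, which puts the Landau pole near $2\Lambda$, and higher loops matter above the mass of the $\bf50$s. As in Ref.~\cite{AFM}, $\Lambda$ is thus a physical cutoff. The selection rule (\ref{rule}) does not depend on the size of the coupling.

\section{Proton decay}

The R-parity violating operators have already been excluded. The dimension 5 operators that violate baryon number and have $X=0$ are contained in
\begin{equation}
\kappa_{ijkl}\,T_iT_jT_kF_l+\kappa'_{ijkl}\,T_iF_jF_kN_l\;.
\end{equation}
The second term includes $u^cd^cd^cN$, which matters here because the $N_l$ are light. We bound both terms, including their direct coefficients and all heavy Higgs exchanges.

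The superpotential terms that can contribute are these two operators, the Higgs mass terms, and the couplings of $TT$, $TF$ and $FN$ to one Higgs multiplet. Each contains at most one $N_l$. From Table~\ref{charges}, its other fields contribute at most $15$ to $A$ and at most $19$ to $B$. Every $N_l$ has $a\le7$ or $b\le4$. Hence $A\le22$ or $B\le23$ in every case, and Eq.~(\ref{rule2}) shows that no negative power of $I$ occurs. (This is the constraint we placed on the neutrino charges.)

In terms of the rescaled fields, all these couplings are therefore at most of order one. By Eq.~(\ref{MT}), the entries of $\hat M_T^{-1}$ are at most of order $\sigma^{-4}$, and this order is reached by the entry joining $H$ to $\Hb$. The rescaled mass matrix of the other components of the $\bf50$s is triangular with diagonal entries of order one, so its inverse is of order one. Doublet exchange conserves baryon number. After the heavy fields are integrated out, the rescaled operators thus have coefficients at most of order $\sigma^{-4}$.

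Undoing the rescaling multiplies each operator by $\phi^A\chi^B$. As $H\Hb$ has the pair $(-5,-7)$, this factor is $\eps^{12}$ times a product of two Yukawa textures. We obtain
\begin{equation}\label{kappa}
\kappa_{ijkl}\lesssim\frac{(Y_u)_{ij}(Y_d)_{kl}}{M_{\rm eff}}\;,\qquad
\kappa'_{ijkl}\lesssim\frac{(Y_d)_{ij}(Y_\nu)_{kl}}{M_{\rm eff}}\;,
\end{equation}
with the same $M_{\rm eff}$ as in Eq.~(\ref{Meff}). The coefficients $\kappa'$ are negligible. The coefficients $\kappa$ have the form familiar from minimal $SU(5)$, with the triplet mass replaced by $10^{19}\,\GeV$.

For a rough lifetime we use the minimal $SU(5)$ result of Ref.~\cite{HKKN}. For degenerate sfermions and higgsinos of mass $m$, and a renormalization factor of $0.1$, it reads
\begin{equation}
\frac{\tau(p\to K^+\overline\nu)}{4\times10^{35}\,\hbox{yr}}\simeq\sin^42\beta\left(\frac{m}{100\,\TeV}\right)^2\left(\frac{M_{\rm eff}}{10^{16}\,\GeV}\right)^2 .
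\end{equation}
With Eq.~(\ref{bench}) and $\tan\beta=30$ this is about $10^{35}$ years, and a higgsino lighter than the sfermions lengthens it. The Super-Kamiokande limit of Ref.~\cite{SK} is $5.9\times10^{33}$ years. The unknown coefficients make the estimate uncertain by at least an order of magnitude. The same formula gives about $10^{29}$ years for a triplet mass of $10^{16}\,\GeV$.

The dimension 5 operators of Ref.~\cite{CJRY} are smaller than ours, but only because the second pair of doublets is light there. If that pair is given an $SU(5)$-invariant mass $m'$, the operators return, suppressed by the product of the two triplet masses divided by $m'$. The same ratio enters Eq.~(\ref{unif}), now without the factor $1.7\times10^4$. Unification then fixes it at the triplet mass of minimal $SU(5)$, and the gain is lost. In our model, as in Ref.~\cite{HMTY}, unification favors a large $M_{\rm eff}$, and here its size follows from the anomaly-free charges.

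\section{Conclusion}

We have shown that one anomaly-free $U(1)_F$, broken by two flavons, can control both the flavor and the Higgs sectors of SUSY $SU(5)$. With every allowed operator present, the model has realistic Yukawa textures, one pair of light Higgs doublets and a $\mu$ term near the TeV scale. It forbids R-parity violating couplings, and it suppresses dimension 5 proton decay in a way compatible with unification. It predicts Dirac neutrinos, and would be excluded by the observation of neutrinoless double beta decay.

These gains have a cost. The $\bf50$ and $\bf75$ representations bring strong coupling close to $10^{17}\,\GeV$, and the charges are less simple than those of Ref.~\cite{CJRY}. We have not fitted the order one coefficients or specified how supersymmetry is broken. A complete theory must supply the negative flavon mass squared and keep the family-dependent D-term contributions to the sfermion masses small.

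The condition $pu=72$ has other solutions, and Eq.~(\ref{tsol}) makes each admissible texture anomaly-free. A systematic survey might find simpler charges, or a value of $t$ that permits the seesaw mechanism.

\end{document}
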